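# The capacity region of every two-user linear deterministic interference channel with generalized feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintero, Perlaza and Gorce found the capacity region of the shift-matrix deterministic interference channel in which each transmitter sees the top levels of its own receiver's output. We find the capacity region when the four channel matrices are arbitrary, over any finite field, and each transmitter sees an arbitrary linear function of both inputs. The region is given by twelve rank inequalities and is achieved by zero-error linear codes. It covers noisy feedback on all four receiver-to-transmitter links and source cooperation with unequal links. The same method gives the capacity region of the corresponding multi-antenna Gaussian channels to within a gap that depends only on the signal dimensions.

## 1. Known results and what is new

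The *shift model* is the scalar deterministic model of [1], in which every link is a power of one shift matrix. The best previous results I know of are the following.

- **Noisy direct feedback.** The capacity region of the shift model is given in [1], extending the symmetric case [3]. The scalar Gaussian region is known to within 4.4 bits [2].
- **Arbitrary matrices.** The deterministic region is known with no feedback [4] and with perfect direct feedback [5]. The multi-antenna Gaussian region with perfect direct feedback is known to within a constant [6].
- **Cross feedback.** The region is known for the symmetric scalar channel when each of the four feedback links is perfect or absent [7].
- **In-band source cooperation.** For scalar channels with two equally strong cooperation links, the sum capacity is known [8]. With only one cooperation link, the Gaussian region is known to within a constant for symmetric channels and some asymmetric regimes [9].
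- **Separate rate-limited links.** The shift-model region is known with conferencing transmitters [10] and with coded direct feedback [11].

This paper proves three things.

1. **Theorem 1** gives the exact capacity region for arbitrary matrices and arbitrary linear feedback or overhearing. The theorem of [1] is a special case. To my knowledge the result is new even in the shift model (Corollary 2), where it settles noisy four-link feedback and the whole region for in-band cooperation.
2. **Proposition 4** adds rate-limited coded feedback. With it, all the linear deterministic models listed above are covered.
3. **Theorem 5** gives a constant-gap capacity region for Gaussian channels with any gains and antenna numbers, and any combination of overhearing, direct feedback and cross feedback. Its constant is not optimized, and is larger than those known for special scalar families such as [2].

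The four-part message splitting used below comes from [8, 10, 12]. Special cases of the inequalities in Theorem 1 appear in [1, 3–5, 7–10]; in particular, (C7) generalizes a bound of Wang and Tse [10]. The main new step is Lemma 3, which extracts a four-part splitting from an arbitrary code.

## 2. The main theorem

Throughout, $\{i,j\}=\{1,2\}$, and statements indexed by $i$ hold for both values of $i$.

Let $\mathbb F$ be a finite field. Transmitter $i$ sends $X_i\in\mathbb F^{m_i}$. Write $X=(X_1,X_2)\in V=V_1\oplus V_2$, where $V_i=\mathbb F^{m_i}$. Receiver $i$ and transmitter $j$ observe, respectively,
$$Y_i=H_iX=H_{ii}X_i+H_{ij}X_j,\qquad Z_j=G_iX_i+G'_jX_j .$$
All matrices are arbitrary. In particular, $Z_j$ may be any linear function of $(Y_1,Y_2)$.

The messages $W_1,W_2$ are independent and uniform. The input $X_{jt}$ at time $t$ is a function of $(W_j,Z_j^{t-1})$. Receiver $i$ must recover $W_i$ from $Y_i^n$ with vanishing error probability. Rates and entropies are in units of $\log|\mathbb F|$ until Section 7.

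Define subspaces of $V$ by
$$E_i=V_i\cap\ker H_j,\qquad L(c_i)=\{x\in V_i:G_ix=0\},\qquad L(p_i)=E_i\cap L(c_i),$$
$$L(z_i)=\ker H_j,\qquad L(a_i)=V,$$
and integers
$$y_i=\operatorname{rank}H_i,\qquad u_i=\operatorname{rank}G_i,\qquad v_i=\dim G_iE_i,$$
$$\alpha_i=\dim H_iL(p_i),\qquad \beta_i=\dim H_iL(c_i),\qquad \gamma_i=\dim H_i\big(L(p_i)+L(c_j)\big),$$
$$\rho=\operatorname{rank}\begin{bmatrix}H_1\\H_2\end{bmatrix},\qquad \rho_i=y_j+\dim H_i\big(\ker H_j+L(c_i)\big).$$

**Theorem 1.** *The capacity region is the set of $(R_1,R_2)\ge0$ satisfying*
$$
\begin{aligned}
R_i&\le y_i, &&\text{(C1)}\\
R_i&\le u_i+\beta_i, &&\text{(C2)}\\
R_1+R_2&\le y_j+v_i+\alpha_i, &&\text{(C3)}\\
R_1+R_2&\le \rho, &&\text{(C4)}\\
R_1+R_2&\le u_1+u_2+\gamma_1+\gamma_2, &&\text{(C5)}\\
2R_i+R_j&\le u_i+\alpha_i+y_i+v_j+\gamma_j, &&\text{(C6)}\\
2R_i+R_j&\le u_i+\alpha_i+\rho_i. &&\text{(C7)}
\end{aligned}
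$$
*Every point of the region is a limit of rate pairs of zero-error linear codes.*

### Plan of the proof

A *split* of $(R_1,R_2)$ consists of eight nonnegative numbers with
$$R_i=p_i+c_i+z_i+a_i .$$
The same letters label the corresponding data streams, whose roles are as follows.

| Stream | Learned by transmitter $j$ | Decoded by receiver $j$ |
|---|---|---|
| $p_i$ | no | no |
| $c_i$ | no | yes |
| $z_i$ | yes | no |
| $a_i$ | yes | yes |

We call the $z$ and $a$ streams *cooperative*. Receiver $i$ decodes the streams $\mathcal D_i=\{p_i,c_i,z_i,a_i,c_j,a_j\}$. For $\mathcal S\subseteq\mathcal D_i$, let $r(\mathcal S)$ be the total rate of the streams in $\mathcal S$, and let
$$f_i(\mathcal S)=\dim H_i\sum_{\sigma\in\mathcal S}L(\sigma).$$
A split is *admissible* if
$$r(\mathcal S)\le f_i(\mathcal S)\quad\text{for all }\mathcal S\subseteq\mathcal D_i, \tag{1}$$
$$z_i\le v_i,\qquad z_i+a_i\le u_i. \tag{2}$$

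Let $\mathcal P$ be the set of pairs having an admissible split. It is a closed polygon, and it is closed under decreasing the rates. Sections 3 and 4 show that $\mathcal P$ is the capacity region. Section 5 shows that $\mathcal P$ is described by (C1)–(C7).

### The shift model

Let $\mathsf S$ be the $q\times q$ lower shift matrix. Take $H_{ab}=\mathsf S^{q-n_{ab}}$ and $G_i=\mathsf S^{q-k_i}$. Thus transmitter $j$ learns the top $k_i$ levels of $X_i$.

**Corollary 2.** *Put $\alpha_i=(n_{ii}-\max(k_i,n_{ji}))^+$ and $\gamma_i=\max(\alpha_i,\,n_{ij}-k_j)$. Put $\rho=\max(n_{11}+n_{22},\,n_{12}+n_{21})$ if these two sums differ, and $\rho=\max_{a,b}n_{ab}$ otherwise. For all $k_1,k_2$, the capacity region is the set of nonnegative pairs with*
$$
\begin{aligned}
R_i&\le\max\big(n_{ii},\min(n_{ij},k_i)\big),\\
R_1+R_2&\le\max(n_{jj},n_{ji})+\big(\max(n_{ii},k_i)-n_{ji}\big)^+,\\
R_1+R_2&\le\min(\rho,\ k_1+k_2+\gamma_1+\gamma_2),\\
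2R_i+R_j&\le k_i+\alpha_i+\max(n_{ii},n_{ij})+(k_j-n_{ij})^++\gamma_j .
\end{aligned}
$$

Suppose transmitter $j$ sees $Y_j$ without its lowest $\ell_j$ levels, and $Y_i$ without its lowest $\ell'_j$ levels. Then
$$k_i=\max(0,\ n_{ji}-\ell_j,\ n_{ii}-\ell'_j).$$
The model of [1] is the case $k_i\le n_{ji}$.

For example, take $n_{11}=n_{22}=6$, $n_{12}=n_{21}=2$ and $k_1=0$. Perfect direct feedback to transmitter 1 means $k_2=2$, and gives $R_i\le6$, $R_1+R_2\le10$, $2R_1+R_2\le14$. Cross feedback to transmitter 1 that loses one level means $k_2=5$, and replaces 14 by 15.

## 3. Converse

The following lemma does not use linearity.

**Lemma 3.** *Let $W_1,W_2$ be independent finite random variables, and let $\mathbf Y_1,\mathbf Y_2,\mathbf Z_1,\mathbf Z_2,T$ be functions of $(W_1,W_2)$. Define*
$$
\begin{aligned}
p_i&=H(W_i\mid W_j,\mathbf Y_j,\mathbf Z_j), & c_i&=H(\mathbf Y_j\mid W_j,\mathbf Z_j),\\
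z_i&=H(\mathbf Z_j\mid W_j,\mathbf Y_j), & a_i&=I(\mathbf Y_j;\mathbf Z_j\mid W_j),
\end{aligned} \tag{3}
$$
*and define the views*
$$O(p_i)=(W_j,\mathbf Y_j,\mathbf Z_j),\quad O(c_i)=(W_j,\mathbf Z_j),\quad O(z_i)=(W_j,\mathbf Y_j),\quad O(a_i)=W_j .$$
*Then $p_i+c_i+z_i+a_i=H(W_i)$. Moreover, if $\mathcal S\subseteq\mathcal D_i$, $\eta\ge0$, and $H(T\mid O(\sigma))\le\eta$ for every $\sigma\in\mathcal S$, then*
$$r(\mathcal S)\le H(\mathbf Y_i\mid T)+H(W_i\mid\mathbf Y_i)+3\eta .$$

*Proof.* We have $c_i+z_i+a_i=H(\mathbf Y_j,\mathbf Z_j\mid W_j)$. Adding $p_i$ gives $H(W_i\mid W_j)=H(W_i)$.

For the second claim, start from
$$H(\mathbf Y_i\mid T)+H(W_i\mid \mathbf Y_i)\ge H(W_i,\mathbf Y_i\mid T)\ge H(W_i\mid W_j,T)+H(\mathbf Y_i\mid W_i,T). \tag{4}$$
For any random variable $A$ and any $\sigma\in\mathcal S$,
$$H(A\mid O(\sigma),T)\ge H(A\mid O(\sigma))-\eta. \tag{5}$$

*Streams of user $j$.* The views $O(c_j)$ and $O(a_j)$ contain $W_i$, and
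$$H(\mathbf Y_i\mid O(c_j))=c_j,\qquad H(\mathbf Y_i\mid O(a_j))=c_j+a_j .$$
So (5) gives $H(\mathbf Y_i\mid W_i,T)\ge r(\mathcal S\cap\{c_j,a_j\})-\eta$.

*Streams of user $i$.* For $\sigma=p_i,c_i,z_i,a_i$, the view $O(\sigma)$ contains $W_j$, and $H(W_i\mid O(\sigma))$ equals, respectively,
$$p_i,\qquad p_i+c_i,\qquad p_i+z_i,\qquad p_i+c_i+z_i+a_i .$$
We claim that
$$H(W_i\mid W_j,T)\ge r(\mathcal S\cap\{p_i,c_i,z_i,a_i\})-2\eta .$$
This follows at once from (5) unless $c_i,z_i\in\mathcal S$ and $a_i\notin\mathcal S$. In that case, since $\mathbf Y_j,\mathbf Z_j$ are functions of the messages,
$$
\begin{aligned}
H(W_i\mid W_j,T)&=H(W_i\mid O(c_i),T)+H(W_i\mid O(z_i),T)\\
&\qquad-H(W_i\mid O(p_i),T)+I(\mathbf Y_j;\mathbf Z_j\mid W_j,T)\\
&\ge(p_i+c_i-\eta)+(p_i+z_i-\eta)-p_i .
\end{aligned}
$$
This proves the claim. Insert the two lower bounds into (4). ∎

Now take any code of length $n$, and apply the lemma with $\mathbf Y_i=Y_i^n$ and $\mathbf Z_i=Z_i^n$.

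For every stream $\sigma$, the view $O(\sigma)$ determines each $X_t$ modulo $L(\sigma)$:

- $O(c_i)$ determines $X_{jt}$, and hence $G_iX_{it}$.
- $O(z_i)$ contains $H_jX_t$.
- $O(p_i)$ determines all three of these.
- For $a_i$ there is nothing to determine.

Fix $\mathcal S\subseteq\mathcal D_i$. Let $T_t$ be the class of $H_iX_t$ modulo $H_i\sum_{\sigma\in\mathcal S}L(\sigma)$, and let $T=(T_1,\dots,T_n)$. Then $T$ is a function of $O(\sigma)$ for every $\sigma\in\mathcal S$, so we may take $\eta=0$. Also $H(Y_i^n\mid T)\le nf_i(\mathcal S)$. Lemma 3 and Fano's inequality give
$$r(\mathcal S)\le nf_i(\mathcal S)+o(n).$$

Since $X_{jt}$ is a function of $(W_j,Z_j^{t-1})$, the chain rule gives
$$z_i\le\sum_tH(Z_{jt}\mid X_{jt},Y_{jt}),\qquad z_i+a_i=H(Z_j^n\mid W_j)\le\sum_tH(Z_{jt}\mid X_{jt}). \tag{6}$$
The pair $(X_{jt},Y_{jt})$ determines $X_{it}$ modulo $E_i$, so the first sum is at most $nv_i$. The second is at most $nu_i$.

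Divide the numbers (3) by $n$ and pass to a convergent subsequence. The limit is an admissible split. Hence every achievable pair lies in $\mathcal P$.

## 4. Achievability

We use Rado's theorem [13] in this form: subspaces $A_1,\dots,A_k$ of a vector space have linearly independent representatives $x_l\in A_l$ if and only if $\dim\sum_{l\in J}A_l\ge|J|$ for all $J\subseteq\{1,\dots,k\}$.

**Reductions.** Rational splits are dense among the admissible ones. Treating several channel uses as one multiplies every dimension by the number of uses. So we may assume the split is integral.

Two uses of the channel also form one use of the same channel over the quadratic extension of $\mathbb F$, with the same ranks and normalized rates. So we may assume $|\mathbb F|>2$.

**Vectors for the receivers.** For each stream $\sigma$, of rate $r_\sigma$, we want a matrix $P_\sigma$ with $r_\sigma$ columns in $L(\sigma)$ such that
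$$[H_iP_\sigma]_{\sigma\in\mathcal D_i}\ \text{ has full column rank for } i=1,2. \tag{7}$$

For one fixed $i$, this is possible by (1) and Rado's theorem, applied to $r_\sigma$ copies of each $H_iL(\sigma)$.

Now regard the coordinates of the columns of $P_\sigma$, in a basis of $L(\sigma)$, as indeterminates. For each $i$, some maximal minor in (7) is a nonzero polynomial of degree at most one in each indeterminate. The product of the two minors is nonzero and has degree at most two in each indeterminate. Since $|\mathbb F|>2$, it is nonzero at some point. This gives (7) for both receivers at once.

**Vectors for the other transmitter.** By (2), we can choose $Q_{z_i}$ with $z_i$ columns in $E_i$, and then $Q_{a_i}$ with $a_i$ columns in $V_i$, such that $G_i[Q_{z_i}\ Q_{a_i}]$ has full column rank. For the noncooperative streams put $Q_\sigma=P_\sigma$.

**The code.** Let $\mu_\sigma(t)\in\mathbb F^{r_\sigma}$, $1\le t\le n$, be the message symbols, and put $\mu_\sigma(0)=\mu_\sigma(n+1)=0$. For $1\le t\le n+1$, send
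$$X_t=\sum_\sigma\Big(Q_\sigma\,\mu_\sigma(t)+(P_\sigma-Q_\sigma)\,\mu_\sigma(t-1)\Big). \tag{8}$$

*Causality.* To form its part of (8), a transmitter needs its own current symbols and both users' cooperative symbols from time $t-1$. Suppose both transmitters know these. The columns of $Q_{p_i}$ and $Q_{c_i}$ lie in $\ker G_i$. So, after subtracting known terms from $Z_{jt}$, transmitter $j$ has
$$G_iQ_{z_i}\mu_{z_i}(t)+G_iQ_{a_i}\mu_{a_i}(t).$$
This determines user $i$'s cooperative symbols at time $t$. By induction, (8) can be implemented.

*Decoding.* For $\sigma=p_j,z_j$, the columns of both $P_\sigma$ and $Q_\sigma$ lie in $\ker H_i$. Hence, with an indeterminate $\zeta$,
$$\sum_tY_{it}\zeta^t=M_i(\zeta)\Big(\sum_t\mu_\sigma(t)\zeta^t\Big)_{\sigma\in\mathcal D_i},\qquad M_i(\zeta)=\big[H_iQ_\sigma+\zeta H_i(P_\sigma-Q_\sigma)\big]_{\sigma\in\mathcal D_i}.$$
The matrix $M_i(1)$ is the one in (7). So $M_i(\zeta)$ has a nonzero maximal minor and is injective on polynomial vectors. Receiver $i$ therefore recovers every stream in $\mathcal D_i$ without error.

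The rates are $nR_i/(n+1)$. Thus $\mathcal P$ is the capacity region.

## 5. Eliminating the split

### Rank identities and inequalities

For $J\subseteq\{1,2\}$, put $c_J=\sum_{k\in J}c_k$ and $C_J=\sum_{k\in J}L(c_k)$. Define
$$\delta_i=\dim H_iC_{\{1,2\}},\qquad \iota_i=\dim H_iL(c_j),\qquad w_i=u_i-v_i\ge0,$$
$$\rho_J=\dim\{(H_1(x+x'),\,H_2x):x\in V,\ x'\in C_J\}.$$
The substitution $x\mapsto x-x'$ shows that the definition of $\rho_J$ is symmetric in the two receivers. Projecting onto component $j$ gives
$$\rho_J=y_j+\dim H_i(\ker H_j+C_J)\qquad\text{for both } i.$$
In particular $\rho_\emptyset=\rho$ and $\rho_{\{i\}}=\rho_i$. Write $\rho_{12}=\rho_{\{1,2\}}$.

We need four inequalities:
$$
\begin{aligned}
\max(\beta_i-\alpha_i,\ \delta_i-\gamma_i)&\le\iota_j, &&\text{(F1)}\\
y_j-w_i&\le u_j+\delta_j, &&\text{(F2)}\\
y_1+y_2-w_1-w_2&\le\rho_{12}, &&\text{(F3)}\\
\rho_{12}-\rho_i&\le\gamma_i-\alpha_i. &&\text{(F4)}
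\end{aligned}
$$

- (F1) holds because $L(p_i)$ has codimension $\iota_j$ in $L(c_i)$.
- For (F2), note that $E_i+L(c_i)$ has codimension $w_i$ in $V_i$. So $E_i+C_{\{1,2\}}$ has codimension $w_i+u_j$ in $V$. Its image under $H_j$ has dimension $\delta_j$, since $H_jE_i=0$.
- For (F3), the space $E_1+E_2+C_{\{1,2\}}$ has codimension $w_1+w_2$. Its image under $H_1$ lies in $H_1(\ker H_2+C_{\{1,2\}})$, which has dimension $\rho_{12}-y_2$.
- For (F4), adding $H_iL(c_j)$ raises the dimension of $H_i(\ker H_j+L(c_i))$ by no more than it raises that of the smaller space $H_iL(p_i)$.

Since $L(p_i)\subseteq L(c_i)\cap L(z_i)$ and $L(a_1)=L(a_2)=V$, condition (1) is equivalent to
$$c_j\le\iota_i, \tag{9}$$
$$p_i\le\alpha_i,\qquad p_i+c_i\le\beta_i,\qquad p_i+c_j\le\gamma_i,\qquad p_i+c_1+c_2\le\delta_i, \tag{10}$$
$$p_i+z_i+c_J\le\rho_J-y_j\quad\text{for all }J, \tag{11}$$
$$R_i+c_j+a_j\le y_i. \tag{12}$$

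### An admissible split implies (C1)–(C7)

(C1) follows from (12). For (C2)–(C7), in that order, bound each bracket below by (2) or (10)–(12):
$$
\begin{aligned}
R_i&=[z_i+a_i]+[p_i+c_i],\\
R_1+R_2&=[R_j+c_i+a_i]+[z_i]+[p_i],\\
R_1+R_2&=[R_j+c_i+a_i]+[p_i+z_i],\\
R_1+R_2&=[z_1+a_1]+[z_2+a_2]+[p_1+c_2]+[p_2+c_1],\\
2R_i+R_j&=[z_i+a_i]+[p_i]+[R_i+c_j+a_j]+[z_j]+[p_j+c_i],\\
2R_i+R_j&=[z_i+a_i]+[p_i]+[R_j+c_i+a_i]+[p_i+z_i+c_i].
\end{aligned}
$$

### (C1)–(C7) imply an admissible split

Let $\Sigma=R_1+R_2$, and define
$$e_i=R_i-u_i-\alpha_i,\qquad g_i=R_i-u_i-\gamma_i,\qquad b_i=\max(e_i,\ g_i+e_j),\qquad c_i=b_i^+ .$$
We have $g_i\le e_i$, and (C5) says $g_1+g_2\le0$. Since
$$g_i+c_j=\max(g_i,\ g_i+e_j,\ g_1+g_2+e_i),$$
it follows that $b_i=\max(e_i,\,g_i+c_j)$. Equivalently,
$$\pi_i:=\min(\alpha_i,\ \gamma_i-c_j)=R_i-u_i-b_i. \tag{13}$$
Inequality (C3), together with (C6) with the users exchanged, says exactly that
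$$R_j+b_i\le y_j-w_i. \tag{14}$$

**Step 1: $R_j+c_i\le\min(y_j,\ u_j+\delta_j)$.** If $c_i=0$, use (C1), (C2) and $\beta_j\le\delta_j$. Otherwise use (14) and (F2).

**Step 2: (9) holds, $\pi_i\ge0$, and $c_i\le R_i$.** By (C2), $e_i\le\beta_i-\alpha_i$. By Step 1, $g_i+c_j\le\delta_i-\gamma_i$. So (F1) gives $c_i\le\iota_j$, which is (9). Since $\iota_i\le\gamma_i$, we get $\pi_i\ge0$. If $c_i>0$, then (13) gives $c_i=R_i-u_i-\pi_i\le R_i$.

**Step 3: $\Sigma+c_J\le\rho_J$ for all $J$.** Adding the two inequalities (14) and using (F3) gives
$$\Sigma+b_1+b_2\le\rho_{12}.$$
Together with (F4), this gives
$$\Sigma+g_i+e_j=\Sigma+e_1+e_2-(\gamma_i-\alpha_i)\le\rho_i .$$
Also (C7) says $\Sigma+e_i\le\rho_i$, and (C4) says $\Sigma\le\rho$. Therefore $\Sigma+\sum_{k\in J}b_k\le\rho_J$ for every $J$. Apply this to the set $\{k\in J:b_k>0\}$ and use that $\rho_J$ increases with $J$.

**Step 4: the remaining rates.** Put
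$$p_i=\min(\pi_i,\ R_i-c_i),\qquad z_i=(\Sigma-y_j-p_i)^+,\qquad a_i=R_i-p_i-c_i-z_i .$$
Then $p_i\ge0$ by Step 2, and
$$a_i=\min(R_i-c_i-p_i,\ \ y_j-R_j-c_i).$$
This is nonnegative by Step 1, and it gives (12). We check the other constraints.

- *Condition (10).* The first and third inequalities follow from $p_i\le\pi_i$. If $c_i=0$, they imply the other two. If $c_i>0$, then $p_i+c_i\le R_i-u_i$ by (13), and the other two follow from (C2) and Step 1.
- *Condition (11).* If $z_i=0$, it follows from (10), because $L(p_i)\subseteq\ker H_j$. Otherwise $p_i+z_i=\Sigma-y_j$, and it is Step 3.
- *Condition (2).* By (13), $z_i+a_i=(u_i+b_i-c_i)^+\le u_i$. If $z_i>0$, then $p_i<R_i-c_i$, so $p_i=\pi_i$. In that case $z_i=R_j+b_i+u_i-y_j\le v_i$ by (14).

The split is admissible. This completes the proof of Theorem 1. ∎

## 6. The shift model and coded feedback

**Proof of Corollary 2.** We have $\ker\mathsf S^{q-k}=\operatorname{im}\mathsf S^k$, and these spaces are nested. Hence
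$$y_i=\max(n_{ii},n_{ij}),\qquad u_i=k_i,\qquad v_i=(k_i-n_{ji})^+,\qquad \beta_i=(n_{ii}-k_i)^+,$$
and $\alpha_i,\gamma_i$ are as stated. The value of $\rho$ is the standard cut-set rank (see [10]). It follows by block elimination, using the strongest link as pivot.

The listed inequalities are now (C1)–(C6). It remains to see that (C7) is redundant. If $k_i\ge n_{ji}$, then $\alpha_i=\beta_i$, so (C7) follows from (C2), (C4) and $\rho\le\rho_i$. If $k_i<n_{ji}$, then $v_i=0$, so it follows from (C2), (C3) and $y_j+\beta_i\le\rho_i$. ∎

**Recovering the theorem of [1].** Take $\ell_j=(\max(n_{jj},n_{ji})-\overleftarrow n_{jj})^+$ and $k_i=(n_{ji}-\ell_j)^+$. Then $v_i=0$, and (C3) implies (C4). Put
$$\theta_j=\max\big((n_{jj}-n_{ji})^+,\ n_{ij},\ n_{jj}-\ell_j\big),$$
so that $k_i+\gamma_j=\theta_j+n_{ji}-n_{ij}$. Then (C5) and (C6) become
$$R_1+R_2\le\theta_1+\theta_2,\qquad 2R_i+R_j\le\max(n_{ii},n_{ji})+(n_{ii}-n_{ij})^++\theta_j .$$
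With (C1)–(C3), this is Theorem 1 of [1], in the form given in its full version.

**Coded feedback.** Return to arbitrary matrices. Suppose that, in addition to $Z_j$, receiver $j$ may send transmitter $j$ causal functions of its outputs. It uses at most $n\kappa_j$ field symbols in $n$ channel uses, on a fixed schedule, where $\kappa_j\ge0$ is rational.

**Proposition 4.** *The capacity region is then the set of pairs having a split that satisfies (1) and*
$$z_i\le v_i,\qquad z_i+a_i\le u_i+\kappa_j,\qquad z_i+a_i+c_i\le u_i+\iota_j .$$

*Proof.* For the converse, include the coded symbols in $\mathbf Z_j$. The proof of (1) is unchanged. The coded symbols are functions of $\mathbf Y_j$, so the bound on $z_i$ is unchanged. The bound on $z_i+a_i$ grows by at most $n\kappa_j$. Finally,
$$z_i+a_i+c_i=H(\mathbf Y_j,\mathbf Z_j\mid W_j)\le\sum_tH(G_iX_{it},H_{ji}X_{it})\le n(u_i+\iota_j).$$

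For achievability, let $a'=(z_i+a_i-u_i)^+$. Then $a'\le\min(a_i,\kappa_j,\iota_j-c_i)$. Choose $Q_{z_i}$ and $a_i-a'$ columns of $Q_{a_i}$ as before. Choose the other $a'$ columns, forming a matrix $Q'$, in $L(c_i)$ so that $H_j[P_{c_i}\ Q']$ has full column rank.

Receiver $j$ feeds back the $a'$ symbols $\Phi Y_{jt}$, where $\Phi H_jP_{c_i}=0$ and $\Phi H_jQ'=I$. Transmitter $j$ learns all but $a'$ of user $i$'s new cooperative symbols from $Z_{jt}$. It learns the rest from $\Phi Y_{jt}$ after subtracting known terms. Decoding is unchanged. ∎

## 7. Gaussian channels

Signals are now real and rates are in bits. Complex channels are covered by doubling dimensions.

Let $Y_i=H_iX+\xi_i$, with power constraints $\frac1n\sum_t\mathbb E\|X_{it}\|^2\le m_i$. Each coordinate of $Z_j$ is of one of two kinds:

- *Overhearing:* $h^{\mathsf T}X+\xi$, for an arbitrary vector $h$.
- *Feedback:* $\varphi Y+\sqrt{1-\varphi^2}\,\xi$, where $Y$ is a coordinate of $Y_1$ or $Y_2$ and $0\le\varphi\le1$. Different coordinates of the same $Z_j$ use different coordinates $Y$.

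The vectors $h$ and the gains $\varphi$ may vary between coordinates. All noise coordinates are independent $N(0,1)$, also across time. Up to scaling, the second kind is a Gaussian feedback link of arbitrary strength, with $\varphi=1$ meaning perfect feedback.

We can write $Z_j=G_iX_i+G'_jX_j+\xi'_j$ with $\xi'_j\sim N(0,I)$. This noise may be correlated with the noises at the other terminals. Let $d$ bound the dimensions of all the $X_i$, $Y_i$ and $Z_i$.

Kernels are replaced by the covariance matrices $K(A)=(I+A^{\mathsf T}A)^{-1}$, as in [14]. Define
$$K_{p_i}=K\!\left(\begin{bmatrix}G_i\\H_{ji}\end{bmatrix}\right),\qquad K_{c_i}=K(G_i),\qquad K_{z_i}=K(H_j),\qquad K_{a_i}=I .$$
The first two act on the $X_i$ block and are extended by zero. In (1) and (2), use
$$f_i(\mathcal S)=\tfrac12\log\det\Big(I+\sum_{\sigma\in\mathcal S}H_iK_\sigma H_i^{\mathsf T}\Big),$$
$$v_i=\tfrac12\log\det\big(I+G_iK(H_{ji})G_i^{\mathsf T}\big),\qquad u_i=\tfrac12\log\det\big(I+G_iG_i^{\mathsf T}\big).$$
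Let $\mathcal P(\lambda)$ be the set of pairs having a split that satisfies (1) and (2) with each right side $F$ replaced by $(F+\lambda)^+$.

**Theorem 5.** *The capacity region $\mathcal C$ satisfies*
$$\mathcal P(-2d)\subseteq\mathcal C\subseteq\mathcal P(12d).$$
*If $(R_1,R_2)\in\mathcal P(12d)$, then $\big((R_1-56d)^+,(R_2-56d)^+\big)\in\mathcal P(-2d)$.*

For the last statement, lower each of the eight parts by $14d$, stopping at zero. The left side of each constraint then either falls by at least $14d$ or becomes zero. It remains to prove the two inclusions.

### Inner bound

Use finitely many blocks, with independent i.i.d. Gaussian codebooks in each block. The messages of block $0$ and of the last block are fixed. In block $b$, the input $X$ is the sum of:

- a codeword of covariance $K_\sigma/9$ for the block-$b$ message of each noncooperative stream $\sigma$;
- *fresh* codewords on the $X_i$ block, of covariances $K(H_{ji})/9$ and $I/9$, for the block-$b$ messages of $z_i$ and $a_i$;
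- a *forwarded* codeword of covariance $K_\sigma/9$ for the block-$(b-1)$ message of each cooperative stream $\sigma$.

Each transmitter contributes to eight codewords, so its mean power is at most $8m_i/9$. If a block would exceed the power limit, the transmitter sends zero, and we count this as an error.

We use the standard multiple-access coding theorem. Independent Gaussian codewords with received covariances $A_\sigma$, in independent Gaussian noise of covariance $N$, are jointly decodable if
$$r(\mathcal S)<\tfrac12\log\det\Big(I+N^{-1}\sum_{\sigma\in\mathcal S}A_\sigma\Big)$$
for every set $\mathcal S$ of positive total rate. We also use $AK(A)A^{\mathsf T}\preceq I$.

*Transmitters.* After block $b$, transmitter $j$ subtracts its own signal and the forwarded codewords. It decodes the fresh $z_i$ and $a_i$ codewords, treating $p_i$ and $c_i$ as noise. The total noise covariance is at most $(11/9)I$.

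*Receivers.* Receiver $i$ decodes backwards. In block $b$ it already knows the block-$b$ messages of $z_i,a_i,a_j$, and it subtracts their fresh codewords. It jointly decodes $p_i,c_i,c_j$ and the forwarded $z_i,a_i,a_j$ codewords. It treats $p_j$ and the two $z_j$ codewords as noise. The total noise covariance is at most $(12/9)I$.

Thus it suffices that (1) and (2) hold strictly, whenever their left sides are positive, with each $\det(I+A)$ replaced by $\det(I+A/12)$. The new right sides are nonnegative, and are smaller than the old ones by at most $\frac d2\log12<2d$.

Analyze each decoding step with the other steps' messages supplied correctly. A union bound over the finitely many steps and power events shows that the error probability vanishes. Letting the number of blocks grow and taking the closure gives $\mathcal P(-2d)\subseteq\mathcal C$.

### Outer bound

**Making the channel deterministic.** We use a known exact simulation of Gaussian noise by dithered quantization [15]. Let $\Lambda$ be twice the norm of a standard Gaussian vector in $\mathbb R^3$. Let $U$ be independent and uniform on $[-\frac12,\frac12]$. Put
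$$\mathcal Q(x)=\Lambda\big(\operatorname{round}(x/\Lambda+U)-U\big).$$
For every $x$, the error $\mathcal Q(x)-x$ has the law of $\Lambda U$. This law is $N(0,1)$, because a coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$. Also $\mathbb E\Lambda^2=12$ and $\mathbb E\Lambda^{-2}=1/4$, so $\mathbb E\log\Lambda\ge1$ by Jensen's inequality.

Generate the channel as follows, with a new pair $(\Lambda,U)$ at each application of $\mathcal Q$.

- Each receiver coordinate and each overhearing coordinate is $\mathcal Q$ applied to its noiseless value.
- A feedback coordinate with $\varphi^2\le\frac12$ is $\psi\,\mathcal Q(\varphi Y/\psi)$, where $\psi=\sqrt{1-\varphi^2}$.
- A feedback coordinate with $\varphi^2>\frac12$ is $\varphi Y+\psi\xi$, as in the model.

The joint law of the messages, inputs and observations is unchanged. Let $\Omega$ collect all the variables $\Lambda,U,\xi$ used in this construction. It is independent of the messages, and given $\Omega$ all signals are functions of the messages. So Lemma 3 and (6) hold with every entropy conditioned on $\Omega$.

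Call a random vector *gridded* if, given $\Omega$, each coordinate lies in a known translate of $\Delta\mathbb Z$. Here the step $\Delta$ of that coordinate is a function of $\Omega$ with $\mathbb E\Delta^2\le12$ and $\mathbb E\log\Delta\ge\frac12$. Every $Y_{it}$ and $Z_{it}$ is gridded, since each step is some $\Lambda$ times a constant in $[2^{-1/2},1]$.

**Lemma 6.** *Let $A_1,\dots,A_n$ be gridded vectors of dimension $k\le d$, and let $B\succeq I$ be fixed. Let $\hat A_t$ be a function of $(O_t,\Omega)$, and suppose*
$$\frac1n\sum_t\mathbb E\|B^{-1}(A_t-\hat A_t)\|^2\le\tau d .$$
*Then*
$$\frac1n\sum_tH(A_t\mid O_t,\Omega)\le\log\det B+\frac d2\log\big(\pi e(1+\tau)\big).$$
*The last term is less than $2.35d$ for $\tau=2$, and less than $3.14d$ for $\tau=8$.*

*Proof.* Given $\Omega$, let $U_t$ be uniform on the centered cell of the grid and independent of everything else. Then $\mathbb E\|B^{-1}U_t\|^2\le k$, and
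$$H(A_t\mid O_t,\Omega)+\frac k2\le h(A_t+U_t\mid O_t,\Omega)\le\log\det B+h\big(B^{-1}(A_t-\hat A_t+U_t)\big).$$
The vector $U_t$ is uncorrelated with $A_t-\hat A_t$. By the Gaussian maximum-entropy bound and concavity, the average of the last term over $t$ is at most $\frac k2\log(2\pi e(1+\tau d/k))$. Finally, $\frac k2\log(\pi e(1+\tau d/k))$ increases with $k$. ∎

**What the views can estimate.** Given $Ax+\xi$, put $K=K(A)$ and $\hat x=KA^{\mathsf T}(Ax+\xi)$. Then
$$x-\hat x=K^{1/2}\varepsilon,\qquad \varepsilon=K^{1/2}(x-A^{\mathsf T}\xi),\qquad \|\varepsilon\|^2\le\|x\|^2+\|\xi\|^2. \tag{15}$$
The inequality holds because $K^{1/2}[\,I\ \ {-A^{\mathsf T}}]$ has orthonormal rows. It needs no independence assumption.

The view $O(c_i)$ determines $X_{jt}$ and $G_iX_{it}+\xi'_{jt}$. The view $O(p_i)$ also determines $H_{ji}X_{it}+\xi_{jt}$. The view $O(z_i)$ contains $H_jX_t+\xi_{jt}$. For $O(a_i)$, use the estimate zero. By (15), each view $O(\sigma)$ yields estimates $\hat X_t$ with
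$$X_t-\hat X_t=K_\sigma^{1/2}\varepsilon_t,\qquad \frac1n\sum_t\mathbb E\|\varepsilon_t\|^2\le3d. \tag{16}$$

**The constraints (1).** Fix $\mathcal S\subseteq\mathcal D_i$ and let
$$B=\Big(I+\sum_{\sigma\in\mathcal S}H_iK_\sigma H_i^{\mathsf T}\Big)^{1/2},$$
so that $\log\det B=f_i(\mathcal S)$. Let $T_t$ be $B^{-1}H_iX_t$ with each coordinate rounded to the nearest even integer. It is gridded, and its rounding error has squared norm at most $d$.

For $\sigma\in\mathcal S$, we have $\|B^{-1}H_iK_\sigma^{1/2}\|\le1$. By (16), the view $O(\sigma)$ estimates $T_t$ with average squared error at most $2(3d)+2d=8d$. Lemma 6, with the identity in place of $B$, gives
$$H(T^n\mid O(\sigma),\Omega)\le3.14\,nd .$$

Next, $B^{-1}(Y_{it}-BT_t)$ is the sum of $B^{-1}\xi_{it}$ and a rounding error that depends only on $X_t$. Since $\xi_{it}$ is independent of $X_t$, its mean square is at most $2d$. Lemma 6 gives
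$$H(Y_i^n\mid T^n,\Omega)\le n\big(f_i(\mathcal S)+2.35d\big).$$

Fano's inequality gives $H(W_i\mid Y_i^n,\Omega)=o(n)$. Since $2.35+3(3.14)<12$, Lemma 3 yields
$$r(\mathcal S)\le n\big(f_i(\mathcal S)+12d\big)+o(n).$$

**The constraints (2).** From $(X_{jt},Y_{jt})$, estimate $X_{it}$ by (15) with $A=H_{ji}$. The resulting estimate of $Z_{jt}$ has error $G_iK(H_{ji})^{1/2}\varepsilon_t+\xi'_{jt}$, where the average of $\mathbb E\|\varepsilon_t\|^2$ is at most $2d$. Apply (6) and Lemma 6 with $B=(I+G_iK(H_{ji})G_i^{\mathsf T})^{1/2}$ and $\tau=8$. This gives
$$z_i\le n(v_i+3.14d).$$

From $X_{jt}$ alone, estimate $Z_{jt}$ by $G'_jX_{jt}$. The error is $G_iX_{it}+\xi'_{jt}$. The same argument with $B=(I+G_iG_i^{\mathsf T})^{1/2}$ gives
$$z_i+a_i\le n(u_i+3.14d).$$

Dividing by $n$ and passing to a subsequence proves $\mathcal C\subseteq\mathcal P(12d)$. This completes the proof of Theorem 5. ∎
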